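\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short rewriting rules, plain groups, and branches in geodetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Elder and Piggott: the plain groups are precisely the groups presented by inverse-closed finite convergent length-reducing rewriting systems whose left-hand sides have at most three letters. Their analysis of a shortest counterexample is replaced by a single change of basepoint in a geodetic graph. The same argument proves their theorem on the diameter of embedded circuits.
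\end{abstract}

\maketitle

\section{Introduction}

A finite convergent length-reducing rewriting system solves the word problem of a group in a very direct way: one shortens a word by local replacements for as long as possible, and the result depends only on the element represented. Which groups admit such a system has been asked since the 1980s. Among them are the \emph{plain} groups, that is, the free products of finitely many finite groups and a free group of finite rank. Diekert \cite{Diekert} showed that all of them are virtually free. The expected answer, still listed as an open problem in \cite{Kfoury}, is the following.

\begin{conjecture}[Madlener and Otto \cite{MO}]\label{conj}
Every group presented by a finite convergent length-reducing rewriting system is plain.
\end{conjecture}

Avenhaus, Madlener and Otto \cite{AMO} settled the case of left-hand sides of length two, and Eisenberg and Piggott \cite{Gilman} the case of right-hand sides of length at most one. Elder and Piggott then treated left-hand sides of length three over an inverse-closed alphabet. Our purpose is to give a simpler proof of their theorem.

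\begin{theorem}[Elder and Piggott \cite{EP}]\label{thm:main}
A group is plain if and only if it is presented by a finite convergent length-reducing rewriting system $(\Sigma,T)$ with $\Sigma=\Sigma^{-1}$ and $|\ell|\leq 3$ for all $(\ell,r)\in T$.
\end{theorem}

The Cayley graph of such a system is \emph{geodetic}, meaning that shortest paths are unique. Most of the work in \cite{EP} goes into the following statement about geodetic graphs, which we also reprove.

\begin{theorem}[Elder and Piggott \cite{EP}]\label{thm:graph}
A geodetic graph with no isometrically embedded circuit of length greater than five has no embedded circuit of diameter greater than two.
\end{theorem}

The proof in \cite[Section 3]{EP} takes a shortest embedded circuit of diameter at least three and determines its shape vertex by vertex, through seven claims with further cases, by repeatedly rerouting the circuit. We instead take any such circuit and leave it unchanged. We group the vertices of the graph into branches, according to the first edge of the geodesic that reaches them from a basepoint. Moving the basepoint to one suitable neighbour then exhibits two geodesics with the same ends. This argument, Proposition~\ref{prop:key}, is the contribution of the paper. It needs no minimal counterexample and no division into cases. Theorem~\ref{thm:main} follows from it without any use of isometrically embedded circuits.

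The surrounding framework is taken from earlier work. The broomlike property and the reduction to a question about circuits come from \cite{EP}, and the observation that rewriting the end of a long geodesic preserves its first letter is used in \cite[proof of Theorem A]{EP2}. The passage from bounded circuits to plain groups is due to Haring-Smith \cite{HS}, and we prove it with the block-cut tree, as in \cite{EP}. The closest other result we know is that of Chalopin, Chepoi and Giocanti \cite[Claim 3.12]{CCG}, who use breadth-first search and pentagons sharing an edge to show that a finite two-connected triangle-free graph with convex balls has diameter at most two. We quote without proof only textbook facts about normal forms, blocks, and groups acting on trees.

\section{Definitions}

\subsection{Rewriting systems}

A \emph{rewriting system} $(\Sigma,T)$ consists of a nonempty alphabet $\Sigma$ and a set $T\subseteq\Sigma^*\times\Sigma^*$ of \emph{rules}. The rule $(\ell,r)$ allows a factor $\ell$ of a word to be replaced by $r$, and a word to which no rule applies is \emph{irreducible}. We write $|w|$ for the length of a word $w$ and $\lambda$ for the empty word. The system is \emph{finite} if $\Sigma$ and $T$ are, and \emph{length-reducing} if $|r|<|\ell|$ for each rule. It \emph{presents} the monoid with generators $\Sigma$ and relations $\ell=r$. When this monoid is a group, $\Sigma=\Sigma^{-1}$ means that the inverse of each letter is represented by a letter.

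A system is \emph{convergent} if rewriting always terminates and any two words obtained by rewriting one word can be rewritten to a common word. For a length-reducing system this is equivalent to each element of the monoid having exactly one irreducible representative, its \emph{normal form} (see \cite[Chapter 1]{BO}). Every other representative can then be rewritten to the normal form, so \emph{the normal form is the unique shortest representative}.

One direction of Theorem~\ref{thm:main} is a standard construction.

\begin{lemma}\label{lem:easy}
Every plain group $G$ is presented by a finite convergent length-reducing rewriting system with $\Sigma=\Sigma^{-1}$ and left-hand sides of length at most two.
\end{lemma}

\begin{proof}
For the trivial group take one letter $s$ and the rule $(s,\lambda)$. Otherwise, let $\Sigma$ consist of the nontrivial elements of the finite factors, together with a basis of the free factor and its inverses. Take the rule $(st,\lambda)$ whenever $s,t\in\Sigma$ are inverse to each other, and the rule $(st,u)$ whenever $s,t,u\in\Sigma$ lie in one finite factor and $st=u$ there. These rules hold in $G$ and reduce length. By the normal form theorem for free products, each element of $G$ is represented by exactly one irreducible word. Hence the system is convergent and presents $G$.
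\end{proof}

\subsection{Graph theory}

Graphs are simple, undirected and connected, and may be infinite. We write $d$ for the path metric. A \emph{geodesic} is a shortest path between its ends, and a graph is \emph{geodetic} if any two vertices are joined by exactly one geodesic. An \emph{embedded circuit} is a closed path of length at least three with no repeated vertex other than its common first and last vertex. Its \emph{diameter} is the largest distance, measured in the whole graph, between two of its vertices. It is \emph{isometrically embedded} if the shorter of the two arcs between any two of its vertices is a geodesic.

A \emph{block} is a maximal connected subgraph having no cut vertex of its own. The \emph{block-cut tree} of a graph $\Gamma$ is the bipartite graph in which each vertex of $\Gamma$ is joined to the blocks that contain it. We use three classical facts (see \cite[Chapter 5]{Ore} or \cite[Chapter 3]{Diestel}), valid when $\Gamma$ has at least two vertices. Every block contains an edge, and every edge lies in exactly one block. Two distinct vertices of a block are adjacent or lie on a common embedded circuit. The block-cut tree is a tree.

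\subsection{Branches and broomlike graphs}

Let $v$ and $c$ be adjacent vertices of a geodetic graph. The \emph{branch} $B(v,c)$ is the set of vertices $x$ such that the geodesic from $v$ to $x$ begins $v,c$. The branches \emph{at $v$}, one for each neighbour of $v$, partition the vertices other than $v$.

\begin{lemma}\label{lem:branch}
Let $v$ be a vertex of a geodetic graph.
\begin{enumerate}
\item If $c$ is adjacent to $v$ and $x\notin B(v,c)$, then $d(v,x)\leq d(c,x)$.
\item If adjacent vertices $x,y$ lie in different branches at $v$, then $d(v,x)=d(v,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(c,x)<d(v,x)$, then the edge from $v$ to $c$ followed by the geodesic from $c$ to $x$ is a geodesic, so $x\in B(v,c)$. This proves (1). In (2), if $d(v,x)<d(v,y)$, say, then the geodesic from $v$ to $x$ followed by the edge to $y$ is a geodesic, which puts $x$ and $y$ in the same branch.
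\end{proof}

The next definition restates the property of the same name from \cite{EP} in terms of branches.

\begin{definition}
A geodetic graph is \emph{$2$-broomlike} if, for every vertex $v$, adjacent vertices that lie in different branches at $v$ are within distance two of $v$.
\end{definition}

The following lemma is needed only for Theorem~\ref{thm:graph}. It is known (see \cite[Section 2.3]{EP}, and \cite[Lemma 3.1]{EGPST} for its history), and we include a shortened form of the usual induction.

\begin{lemma}\label{lem:iec}
A geodetic graph with no isometrically embedded circuit of length greater than five is $2$-broomlike.
\end{lemma}

\begin{proof}
Let $x,y$ be adjacent vertices in different branches at $v$, and put $n=d(v,x)=d(v,y)$. The geodesics from $v$ to $x$ and to $y$ meet only at $v$. With the edge between $x$ and $y$ they form an embedded circuit $v=w_0,w_1,\dots,w_{2n},w_0$, whose indices we read modulo $2n+1$. Let $\alpha_i$ be the arc $w_i,w_{i+1},\dots,w_{i+n}$, so that $\alpha_0$ is a geodesic.

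If $\alpha_i$ is a geodesic, then so is $\alpha_{i+n+1}$. For otherwise $d(w_i,w_{i+n+1})<n$, giving a path of length at most $n$ from $w_i$ to $w_{i+n}$ through the vertex $w_{i+n+1}$, which is not on $\alpha_i$. Since $n+1$ is coprime to $2n+1$, every $\alpha_i$ is a geodesic. Thus the circuit is isometrically embedded, and $n\leq 2$.
\end{proof}

\subsection{Cayley graphs}

Let $(\Sigma,T)$ be a finite rewriting system presenting a group $G$, with $\Sigma=\Sigma^{-1}$. The \emph{Cayley graph} $\Gamma(G,\Sigma)$ has vertex set $G$, with distinct $g,h$ adjacent when $g^{-1}h$ is represented by a letter. It is connected and locally finite, and $G$ acts on it by left multiplication, freely and transitively on the vertices. Every path from $g$ to $h$ is labelled by a word for $g^{-1}h$, and is determined by $g$ and this word. A shortest word for $g^{-1}h$ contains no letter representing the identity, so it labels a path from $g$ to $h$. Hence the geodesics from $g$ to $h$ are the paths from $g$ labelled by shortest words for $g^{-1}h$.

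\section{Embedded circuits in broomlike graphs}

This section contains the main argument, which is illustrated in Figure~\ref{fig}.

\begin{proposition}\label{prop:key}
In a $2$-broomlike geodetic graph, every embedded circuit has diameter at most two.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=left:$v$] (v) at (0,0.7) {};
\node[dot,label=left:$o$] (o) at (0,-0.7) {};
\node[dot,label=above:$c$] (c) at (1.5,1.2) {};
\node[dot,label=below:$a$] (a) at (1.5,-1.2) {};
\node[dot,label=left:$b$] (b) at (2.5,0) {};
\node[dot,label=above:$z$] (z) at (4.4,0) {};
\node[dot,label=right:$b'$] (bb) at (6.3,0) {};
\draw[thick] (v)--(c)--(b)--(a)--(o)--(v);
\draw[thick,dashed] (b)-- node[below] {$\pi$} (z);
\draw[thick,dashed] (z)--(bb);
\draw[thick,dotted] (c) to[bend left=20] (bb);
\draw[thick,dotted] (a) to[bend right=20] (bb);
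\end{tikzpicture}
\caption{The proof of Proposition~\ref{prop:key}. Viewing the dashed path $\pi$ from both $v$ and $o$ forces the two dotted edges.}
\label{fig}
\end{figure}

\begin{proof}
Suppose that an embedded circuit $\rho$ visits vertices $v$ and $z$ with $d(v,z)\geq 3$. Let $B=B(v,c)$ be the branch at $v$ containing $z$. Call a vertex of $B$ an \emph{exit} if it has a neighbour outside $B$. Such a neighbour is $v$ or lies in another branch at $v$, so every exit is within distance two of $v$. In particular, $z$ is not an exit.

Walk along $\rho$ from $z$, in each direction, until the first exit. Both walks stop before reaching $v$, because $v\notin B$. As $\rho$ is embedded, together they form a path $\pi$ in $B$ whose ends $b,b'$ are distinct exits and whose other vertices, $z$ among them, are not exits.

One of the ends, say $b$, differs from $c$, so $v,c,b$ is a geodesic. Choose a neighbour $a$ of $b$ outside $B$. Then $a\neq v$, so $d(v,a)=2$ by Lemma~\ref{lem:branch}(2). Let $v,o,a$ be the geodesic from $v$ to $a$. Since $a\notin B$, we have $o\neq c$ and $o\notin B$. We now take $o$ as basepoint.

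\smallskip
\noindent\textit{Claim 1:} $o$ has no neighbour in $B$.\\
If $u\in B$ is adjacent to $o$, then $u\notin B(v,o)$, so $d(v,u)\leq d(o,u)=1$ by Lemma~\ref{lem:branch}(1), and $u=c$. In particular $b$ is not adjacent to $o$, and so $o,a,b$ is a geodesic. Then $c$ is not adjacent to $o$ either, or $o,c,b$ would be a second geodesic.

\smallskip
\noindent\textit{Claim 2:} $\pi$ lies in $B(o,a)$.\\
By Claim 1, every vertex of $B$ is at distance at least two from $o$. A vertex of $B$ that is not an exit has all its neighbours in $B$, and so is at distance at least three from $o$. Every edge of $\pi$ has such an endpoint. Since the graph is $2$-broomlike, $\pi$ lies in a single branch at $o$. This branch is $B(o,a)$, because $o,a,b$ is a geodesic.

\smallskip
By Claim 2, $b'\notin B(o,v)$. Hence Claim 1 and Lemma~\ref{lem:branch}(1) give
\[
2\leq d(o,b')\leq d(v,b')\leq 2 .
\]
As $b'$ lies in both $B(o,a)$ and $B(v,c)$, it is therefore adjacent to both $a$ and $c$. The vertices $a$ and $c$ are distinct, and they are not adjacent, since $v,o,a$ is the only geodesic from $v$ to $a$. So $a,b,c$ and $a,b',c$ are two different geodesics from $a$ to $c$, a contradiction.
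\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Combine Lemma~\ref{lem:iec} and Proposition~\ref{prop:key}.
\end{proof}

\section{Plain groups, blocks and rewriting rules}

It remains to connect Proposition~\ref{prop:key} with plain groups and with rewriting systems. We use the following case of the structure theorem of Bass--Serre theory \cite[Chapter I, Theorem 13]{Serre}. If a group acts on a tree without inversions, with trivial edge stabilisers and with finite quotient graph, then it is the free product of a free group of finite rank and of vertex stabilisers, one from each orbit of vertices.

\begin{lemma}[Haring-Smith \cite{HS}]\label{lem:plain}
If every embedded circuit in $\Gamma=\Gamma(G,\Sigma)$ has diameter at most two, then $G$ is plain.
\end{lemma}

\begin{proof}
We may assume that $G$ is nontrivial. Any two vertices of a block are within distance two of each other. As $\Gamma$ is locally finite, every block is finite, and every vertex lies in finitely many blocks.

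The group $G$ acts on the block-cut tree. It preserves the bipartition, so there are no inversions. Each edge of the tree has a vertex of $\Gamma$ as one end, and $G$ permutes these vertices freely and transitively. Hence edge stabilisers are trivial and the quotient graph is finite. The stabiliser of a vertex of $\Gamma$ is trivial, and the stabiliser of a block is finite because it acts freely on the finitely many vertices of that block. By the structure theorem, $G$ is plain.
\end{proof}

The broomlike property can be read directly from the rules (compare \cite[Section 4]{EP} and \cite[Section 3]{EP2}).

\begin{lemma}\label{lem:rules}
Let $G$ be presented by a finite convergent length-reducing rewriting system $(\Sigma,T)$ with $\Sigma=\Sigma^{-1}$ and $|\ell|\leq 3$ for all $(\ell,r)\in T$. Then $\Gamma(G,\Sigma)$ is geodetic and $2$-broomlike.
\end{lemma}

\begin{proof}
Each element of $G$ has a unique shortest representative, its normal form, so the graph is geodetic.

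Suppose that adjacent vertices $x,y$ lie in different branches at $v$, and that $n=d(v,x)=d(v,y)$ is at least three. Let $w$ be the normal form of $v^{-1}x$, and let $s$ be a letter representing $x^{-1}y$. The word $ws$ represents $v^{-1}y$ and has length $n+1$, so some rule applies to it. Since $w$ is irreducible, the left-hand side of this rule is a suffix of $ws$. Since $|ws|\geq 4$, this suffix does not include the first letter. Applying the rule gives a word for $v^{-1}y$ of length at most $n$ that has the same first letter as $w$. This word labels the geodesic from $v$ to $y$, so $x$ and $y$ lie in the same branch at $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A plain group has a presentation of the stated kind by Lemma~\ref{lem:easy}. Conversely, let $G$ have such a presentation. Its Cayley graph is geodetic and $2$-broomlike by Lemma~\ref{lem:rules}, so its embedded circuits have diameter at most two by Proposition~\ref{prop:key}. By Lemma~\ref{lem:plain}, $G$ is plain.
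\end{proof}

\end{document}
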